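\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\partial\Omega}

\begin{document}

\title[The DS II reflection coefficient via Cauchy integrals]
{Large $|k|$ behavior of the Davey-Stewartson II reflection coefficient
via Cauchy integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein, Sj\"ostrand and Stoilov obtained a large $|k|$ expansion of the
Davey-Stewartson II reflection coefficient for the characteristic function
of a smooth strictly convex domain. A short proof is given here, based on
Stokes' formula and elementary bounds for Cauchy integrals. It improves the
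remainder from $\cO(|k|^{-3}\ln|k|)$ to $\cO(|k|^{-3})$ and also yields an
expansion for domains that are not convex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The direct scattering transform for the Davey-Stewartson (DS) II equation
with potential $q$ is defined through the Dirac system
\begin{equation}\label{dirac}
\begin{cases}
\dbar\phi_1=\frac12\,q\,e_{-k}\,\phi_2,\\
\partial\phi_2=\frac{\sigma}{2}\,\overline q\,e_k\,\phi_1,
\end{cases}
\qquad e_k(z):=e^{kz-\overline{kz}},
\end{equation}
with the normalization
\begin{equation}\label{norm}
\phi_1(z)\to1,\quad \phi_2(z)\to0\quad\text{as }|z|\to\infty .
\end{equation}
Here $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$,
$\dbar=\frac12(\partial_x+i\partial_y)$, and $k\in\C$ is the \emph{spectral
parameter}. The sign $\sigma$ is $1$ in the defocusing case and $-1$ in the
focusing case. Writing $L(dz)$ for Lebesgue measure, one defines the
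\emph{reflection coefficient} $R=R(k)$ by
\begin{equation}\label{refl}
\overline R=\frac{2\sigma}{\pi}\int_\C e_k\,\overline q\,\phi_1\,L(dz).
\end{equation}

We take $q=1_\Omega$, where $\Omega\Subset\C$ is the interior of a smooth
Jordan curve. This is the simplest potential with a jump. Its reflection
coefficient oscillates and decays slowly, so that computations such as those
of \cite{KS} have to be supplemented by asymptotic formulae for large $|k|$.

\subsection{State of the art}

The link between \eqref{dirac} and DS II goes back to \cite{FA}, and the
system was applied to the inverse conductivity problem in \cite{BU}. For
$\sigma=1$, the scattering theory was developed for $q\in H^{1,1}$ in
\cite{Pe} and for $q\in L^2$ in \cite{NRT}.

Characteristic functions of strictly convex domains were treated by Klein,
Sj\"ostrand and Stoilov in three papers. In \cite{KSS1} they solved
\eqref{dirac} for large $|k|$ by a Neumann series and, for analytic $\bO$,
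described the first iterate pointwise by steepest descent. In \cite{KSS2}
they passed to smooth $\bO$. The expansion of $R$, with remainder
$\cO(|k|^{-3}\ln|k|)$, is the main theorem of
\cite{KSS3} (Theorem 1.4 there). Its proof combines that pointwise description with
an $\cO(1/|k|)$ bound for the iterated integral operator. The bound is
obtained from a partition of unity adapted to the two singularities of the
kernel, followed by estimates for five separate pieces. We know of no other
proof. The later work \cite{KSZ} concerns oscillatory integrals that arise
in the inverse transform.

\subsection{Main results}

Put
\[
D_\Omega(z)=\frac1\pi\int_\Omega\frac{L(dw)}{z-w},\qquad z\in\C .
\]
Solutions of \eqref{dirac} are understood in $L^2_{\rm loc}$, in the sense
of distributions, and $\bO$ is positively oriented. The first result needs
no convexity.

\begin{theo}\label{th1}
The function $D_\Omega$ is continuous on $\C$, and its restrictions to
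$\overline\Omega$ and to $\C\setminus\Omega$ belong to
$C^\infty(\overline\Omega)$ and $C^\infty(\C\setminus\Omega)$. For
$\sigma=\pm1$ and $|k|\gg1$, the problem \eqref{dirac}, \eqref{norm} with
$q=1_\Omega$ has a unique solution, and
\begin{equation}\label{main1}
\begin{split}
\overline R={}&\frac{2\sigma}{\pi}\int_\Omega e_k\,L(dz)\\
&+\frac{1}{4i\pi|k|^2}\left(-\int_{\bO}D_\Omega e_k\,dw
+\overline{\int_{\bO}D_\Omega e_{-k}\,dw}\right)+\cO(|k|^{-3}).
\end{split}
\end{equation}
\end{theo}

The formula of \cite{KSS3} is written on deformed contours, which we now
describe. Let $\gamma(t)$ parametrize $\bO$ by arc length, so that
$\ddot\gamma=i\kappa\dot\gamma$ with $\kappa$ the curvature. As in
\cite{KSS2}, $\Omega$ is called \emph{strictly convex} if $\kappa>0$
everywhere. Near $\bO$ we use the coordinates
\[
w=\gamma(t)+is\dot\gamma(t),
\]
in which $s$ is the distance to $\bO$, counted positively in $\Omega$.

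Let $iu(w,k)$ be a holomorphic extension of $kw-\overline{kw}$ from $\bO$ to
a fixed neighborhood. When $\bO$ is only smooth this is to be read, as in
\cite{KSS3}, as an almost holomorphic extension. In both cases $u/|k|$ is
bounded in $C^\infty$ and $\dbar u/|k|=\cO(|s|^N)$ for every $N$, uniformly
in $k$. The phase $u$ is real on $\bO$, and
\[
p(t):=|k|^{-1}\partial_t\,u(\gamma(t),k)=2\sin\theta(t),
\qquad \theta(t):=\arg(k\dot\gamma(t)).
\]
If $\Omega$ is strictly convex, $p$ has two simple zeros, which give the
\emph{poles} of $\bO$. We let $\Gamma$ be any graph $s=\tau(t)$, with $\tau$
periodic and Lipschitz and with the orientation of increasing $t$, such that
\begin{equation}\label{gamma}
\tau p\le0,\qquad c_0|p|\le|\tau|\le C_0|p|,\qquad |\dot\tau|\le C_1,
\qquad|\tau|\le\delta .
\end{equation}
The positive constants do not depend on $k$, and $\delta$ is sufficiently
small in terms of $\Omega$, $C_0$ and the bounds on $u/|k|$. Thus $\Gamma$
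stays close to $\bO$ and crosses it transversally at the poles. It runs
inside $\Omega$ where $p<0$ and outside where $p>0$. The steepest descent
contour of \cite[Figure 1]{KSS3}, which crosses at the angle $\pi/4$, is of
this form. We denote by $\widetilde\Gamma$ such a contour for $-k$.

\begin{theo}\label{th2}
If $\Omega$ is strictly convex, then for $\sigma=\pm1$ and $|k|\gg1$,
\begin{equation}\label{main2}
\begin{split}
\overline R={}&\frac{2\sigma}{\pi}\int_\Omega e^{kz-\overline{kz}}L(dz)
+\frac{1}{4i\pi|k|^2}\Bigg(-\int_{\widetilde\Gamma}D_\Omega(w)e^{iu(w,k)}dw\\
&+\overline{\int_{\Gamma}D_\Omega(w)e^{-iu(w,k)}dw}\Bigg)+\cO(|k|^{-3}).
\end{split}
\end{equation}
\end{theo}

For $\sigma=1$, this formula and the regularity of $D_\Omega$ in Theorem
\ref{th1} give \cite[Theorem 1.4]{KSS3}, with the logarithm removed. For
the disk, \eqref{main1} can be expressed by Bessel functions.

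\begin{cor}\label{disk}
If $\Omega$ is the unit disk, then
\[
R=\frac{2\sigma J_1(2|k|)}{|k|}-\frac{J_0(2|k|)}{|k|^2}+\cO(|k|^{-3}).
\]
\end{cor}

Two observations shorten the proof. First, by duality the operator bound is
just the $\cO(1/|k|)$ decay of the Fourier transform of a product of two
functions in $H^1(\Omega)$. Second, if the boundary Cauchy integrals in the
first iterate are left undeformed, the delicate error term involves a
holomorphic function times an antiholomorphic one. Two integrations by parts
then put only one derivative on each factor. No pointwise description of the
iterate is needed.

No result of \cite{KSS1,KSS2,KSS3} is used, but several ideas come from
those papers. The Stokes formula for the first iterate and the treatment of
$u$ in normal coordinates are in \cite{KSS1,KSS2}. The reduction to the
cubic term by transposition, the appearance of $D_\Omega$ through Fubini's
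theorem, and the integration by parts along $\bO$ that gives its regularity
are in \cite{KSS3}. Integration by parts against $e_k$ is a standard source
of decay, see \cite{Na,Pe}. Sobolev estimates for a truncated oscillating
factor between two Cauchy transforms were used for quadratic phases in
\cite{AFR}. Proposition \ref{cauchy} is classical, see \cite{Be}, and we
include its proof.

Section \ref{sBA} contains the operator bound and the solution of
\eqref{dirac}. Theorem \ref{th1} is proved in Section \ref{sR}, and Theorem
\ref{th2} and the corollary in Section \ref{sG}. Section \ref{sC} concludes.

\section{Estimates for the operator $BA$}\label{sBA}

We write $\|\cdot\|$, $\|\cdot\|_{H^1}$ and $\|\cdot\|_{\bO}$ for the norms
of $L^2(\Omega)$, $H^1(\Omega)$ and $L^2(\bO)$, and
$\langle a|b\rangle=\int_\Omega ab\,L(dz)$ for the bilinear pairing. The
constants $C,c>0$ never depend on $k$. Let
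\[
T\psi(z)=\frac1\pi\int_\Omega\frac{\psi(w)}{z-w}\,L(dw),\qquad
\overline T\psi(z)=\frac1\pi\int_\Omega
\frac{\psi(w)}{\overline z-\overline w}\,L(dw).
\]
Both operators are antisymmetric for $\langle\cdot|\cdot\rangle$, and
$\dbar T\psi=\partial\overline T\psi=1_\Omega\psi$. We use two standard
inequalities,
\begin{equation}\label{std}
\|v\|_{\bO}\le C\|v\|_{H^1},\qquad
\|T\psi\|_{H^1}+\|\overline T\psi\|_{H^1}\le C\|\psi\| .
\end{equation}
The first is the trace theorem. The second holds because $1/z$ is locally
integrable and $\partial T\psi$ is obtained from $1_\Omega\psi$ by a Fourier
multiplier of modulus one (the Beurling transform).

For $v\in C^\infty(\overline\Omega)$, Stokes' formula reads
\[
\int_\Omega\dbar v\,L(dz)=\frac1{2i}\int_{\bO}v\,dz,\qquad
\int_\Omega\partial v\,L(dz)=-\frac1{2i}\int_{\bO}v\,d\overline z .
\]
Apply it to $e_kv$. Since $|e_k|=1$, $\partial e_k=ke_k$ and
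$\dbar e_k=-\overline ke_k$, we obtain for every $k\ne0$
\begin{equation}\label{ibp}
|\langle e_k|v\rangle|\le\frac1{|k|}\left(\int_{\bO}|v|\,|dz|
+|\langle e_k|\partial_*v\rangle|\right),
\qquad \partial_*=\partial\ \text{ or }\ \dbar .
\end{equation}

\begin{prop}\label{gain}
For $v\in H^1(\Omega)$ and $k\neq0$,
\[
\|T(e_kv)\|+\|\overline T(e_kv)\|\le C|k|^{-1}\|v\|_{H^1}.
\]
\end{prop}

\begin{proof}
By \eqref{ibp}, the Cauchy-Schwarz inequality and the trace theorem,
\[
|\langle e_k|v_1v_2\rangle|\le C|k|^{-1}\|v_1\|_{H^1}\|v_2\|_{H^1}
\]
for smooth $v_1,v_2$, and by density for all $v_1,v_2\in H^1(\Omega)$.
Hence, for every $\psi\in L^2(\Omega)$,
\[
|\langle T(e_kv)|\psi\rangle|=|\langle e_k|v\,T\psi\rangle|
\le C|k|^{-1}\|v\|_{H^1}\|\psi\| .
\]
The same argument applies to $\overline T$.
\end{proof}

Put $A\psi=\frac12T(e_{-k}\psi)$ and
$B\psi=\frac\sigma2\overline T(e_k\psi)$. By Liouville's theorem,
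\eqref{dirac} and \eqref{norm} are equivalent to
\[
\phi_1=1+A\phi_2,\qquad\phi_2=B\phi_1 .
\]
The right hand sides depend only on the restrictions to $\Omega$, so the
problem amounts to solving $(1-BA)\phi_2=B1$ in $L^2(\Omega)$. By
\eqref{std}, $\|A\psi\|_{H^1}\le C\|\psi\|$. Proposition \ref{gain} with
$v=A\psi$ and with $v=1$ therefore gives
\begin{equation}\label{BA}
\|BA\|_{L^2(\Omega)\to L^2(\Omega)}+\|B1\|+\|Te_k\|=\cO(|k|^{-1}).
\end{equation}
For $|k|\gg1$ there is thus a unique solution, $\phi_2=(1-BA)^{-1}B1$, and
\begin{equation}\label{phi2}
\|\phi_2-B1\|=\|BA\phi_2\|=\cO(|k|^{-2}).
\end{equation}

\section{Application to the reflection coefficient}\label{sR}

\subsection{Cauchy integrals over the boundary}

For $h\in C^\infty(\bO)$ and $z\notin\bO$, let
\[
\cC h(z)=\frac1{2\pi i}\int_{\bO}\frac{h(w)}{w-z}\,dw ,
\]
and define $h'$ on $\bO$ by $h'\circ\gamma=\dot\gamma^{-1}\partial_t(h\circ\gamma)$.
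The Cauchy-Pompeiu formula states that
\begin{equation}\label{CP}
\cC v+T\dbar v=1_\Omega v\quad\text{in }\C\setminus\bO,
\qquad v\in C^\infty(\overline\Omega).
\end{equation}

\begin{prop}\label{cauchy}
The holomorphic function $\cC h$ is smooth up to $\bO$ from each side, and
$(\cC h)'=\cC(h')$. Its boundary values from $\Omega$ satisfy
$\|\cC h\|_{\bO}\le C\|h\|_{\bO}$.
\end{prop}

\begin{proof}
Applying \eqref{CP} to a smooth extension of $h$, we see that $\cC h$ is
bounded. An integration by parts along $\bO$ gives $(\cC h)'=\cC(h')$. By
iteration, all derivatives of $\cC h$ are bounded on $\C\setminus\bO$, which
proves the smoothness.

For the inequality, rescale the parameter so that $\gamma$ has period $2\pi$,
and put $H=h\circ\gamma$. Write $\cC h=H(t)+\cC(h-H(t))$ in $\Omega$, and let
$z\to\gamma(t)$ along the interior normal. For $z$ close to $\gamma(t)$ we
have $|w-\gamma(t)|\le2|w-z|$ for all $w\in\bO$, so dominated convergence
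gives
\[
\cC h(\gamma(t))=H(t)+\frac1{2\pi i}\int_{t-\pi}^{t+\pi}
\big(H(r)-H(t)\big)\frac{\dot\gamma(r)}{\gamma(r)-\gamma(t)}\,dr .
\]
For the curve $\gamma(t)=e^{it}$, the right hand side is $PH(t)$, where $P$
is the orthogonal projection onto the nonnegative Fourier modes. For that
curve and for $\bO$ alike, the last fraction is $(r-t)^{-1}+\cO(1)$.
Subtracting the two formulae, we find
\[
|\cC h(\gamma(t))-PH(t)|\le C\big(|H(t)|+\|H\|_{L^1}\big),
\]
and the inequality follows by taking $L^2$ norms.
\end{proof}

The function $D_\Omega=T1$ is continuous, being the convolution of
$1_\Omega$ with a locally integrable function. Formula \eqref{CP} with
$v(z)=\overline z$ gives
\begin{equation}\label{D}
D_\Omega=1_\Omega\,\overline z-\cC(\overline w)\quad\text{in }\C\setminus\bO .
\end{equation}
So Proposition \ref{cauchy} yields the regularity stated in Theorem
\ref{th1}.

\subsection{The cubic term}

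Insert $\phi_1=1+A\phi_2$ in \eqref{refl} and transpose $T$. By \eqref{BA}
and \eqref{phi2},
\begin{align*}
\overline R&=\frac{2\sigma}\pi\langle e_k|1\rangle
-\frac\sigma\pi\langle Te_k|e_{-k}\phi_2\rangle\\
&=\frac{2\sigma}\pi\langle e_k|1\rangle
-\frac1{2\pi}\int_\Omega e_{-k}\,(Te_k)\,(\overline Te_k)\,L(dz)
+\cO(|k|^{-3}).
\end{align*}
Let $f=\cC e_k$ and $g=\cC e_{-k}$ in $\Omega$. Formula \eqref{CP} for
$v=e_k$, and its complex conjugate for $v=e_{-k}$, give
\[
Te_k=-\frac{e_k-f}{\overline k},\qquad
\overline Te_k=\frac{e_k-\overline g}{k}\qquad\text{in }\Omega .
\]
Consequently
\begin{equation}\label{four}
\overline R=\frac{2\sigma}\pi\langle e_k|1\rangle
+\frac1{2\pi|k|^2}\int_\Omega
\big(e_k-f-\overline g+e_{-k}f\overline g\big)L(dz)+\cO(|k|^{-3}).
\end{equation}
By Fubini's theorem,
\[
\int_\Omega\cC h\,L(dz)=\frac1{2i}\int_{\bO}D_\Omega h\,dw ,
\]
so the terms $-f$ and $-\overline g$ in \eqref{four} give exactly the two
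boundary integrals in \eqref{main1}. Also
$\langle e_k|1\rangle=\cO(|k|^{-1})$ by \eqref{ibp}. It remains to estimate
the product term.

\begin{prop}\label{product}
We have $\langle e_{-k}|f\overline g\rangle=\cO(|k|^{-1})$.
\end{prop}

\begin{proof}
On $\bO$ we have $|e_{\pm k}|=1$ and $|e_{\pm k}'|\le2|k|$. By Proposition
\ref{cauchy} and Stokes' formula,
\[
\|f\|_{\bO}\le C,\qquad\|f'\|_{\bO}\le C|k|,\qquad
\|f'\|^2=\frac1{2i}\int_{\bO}f'\overline f\,dz\le C|k|,
\]
and the same bounds hold for $g$. Since $f$ and $g$ are holomorphic,
$\dbar(f\overline g)=f\overline{g'}$ and
$\partial(f\overline{g'})=f'\overline{g'}$. We apply \eqref{ibp} for $-k$
twice, first with $\dbar$ and then with $\partial$, and obtain
\[
|\langle e_{-k}|f\overline g\rangle|\le
\frac{\|f\|_{\bO}\|g\|_{\bO}}{|k|}
+\frac{\|f\|_{\bO}\|g'\|_{\bO}}{|k|^2}
+\frac{\|f'\|\,\|g'\|}{|k|^2}\le\frac C{|k|}.\qedhere
\]
\end{proof}

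Theorem \ref{th1} is now proved.

\section{Contour deformation}\label{sG}

\subsection{Strictly convex domains}

Theorem \ref{th2} follows from \eqref{main1} and the next proposition,
applied to $(k,u,\Gamma)$ and to $(-k,-u,\widetilde\Gamma)$.

\begin{prop}\label{deform}
If $\Omega$ is strictly convex and $\Gamma$ satisfies \eqref{gamma}, then
\[
\int_{\bO}D_\Omega e_{-k}\,dw=\int_\Gamma D_\Omega e^{-iu}\,dw+\cO(|k|^{-1}).
\]
\end{prop}

\begin{proof}
Let $V$ be the closed region where $s$ lies between $0$ and $\tau(t)$. We
first bound $e^{-iu}$ on $V$. For $v=u/|k|$, the Cauchy-Riemann equation
reads $(1-\kappa s)\partial_sv=i\partial_tv+\cO(|s|^3)$. At $s=0$ the
function $v$ is real with $\partial_tv=p$. Hence $\partial_sv=ip$ and
$\partial_s^2v=i\kappa p-\dot p$ there, and Taylor's formula gives
\[
\Im v=sp\,(1+\kappa s/2)+\cO(|s|^3).
\]
On $V$ we have $sp\le-s^2/C_0$ and $|s|\le\delta$. For small $\delta$ it
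follows that
\begin{equation}\label{gauss}
|e^{-iu}|=e^{|k|\Im v}\le e^{-c|k|s^2}\quad\text{on }V .
\end{equation}

Let $\widetilde D\in C^\infty(\C)$ be an extension of
$D_\Omega|_{\C\setminus\Omega}$. The functions $\dbar\widetilde D$ and
$D_\Omega-\widetilde D$ are Lipschitz and vanish on $\C\setminus\Omega$, so
both are $\cO(|s|)$ near $\bO$. On $\bO$ we have
$D_\Omega e_{-k}=\widetilde De^{-iu}$. Stokes' formula in $V$, the bound
$\dbar u=\cO(|k||s|^3)$ and \eqref{gauss} now give
\begin{align*}
\left|\int_{\bO}D_\Omega e_{-k}\,dw-\int_\Gamma\widetilde De^{-iu}dw\right|
&\le2\int_V\big|\dbar(\widetilde De^{-iu})\big|\,L(dw)\\
&\le C\int_{\mathbb R}\big(|s|+|k||s|^3\big)e^{-c|k|s^2}ds\le\frac C{|k|}.
\end{align*}
Finally, on $\Gamma$ the distance $|s|=|\tau|$ is comparable to
$|\sin\theta|$, and $|dw|\le C\,dt\le C\,d\theta$ because
$\dot\theta=\kappa>0$. Therefore
\[
\left|\int_\Gamma(D_\Omega-\widetilde D)e^{-iu}dw\right|
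\le C\int_0^{2\pi}|\sin\theta|\,e^{-c|k|\sin^2\theta}d\theta
\le\frac C{|k|}.\qedhere
\]
\end{proof}

\subsection{Example: the unit disk}

For the unit disk, $\cC(\overline w)=\cC(1/w)=0$ in $\Omega$. So
\eqref{D} gives $D_\Omega(z)=\overline z$ for $|z|\le1$, and
\[
\int_\Omega e_k\,L(dz)=\frac{\pi J_1(2|k|)}{|k|},\qquad
\int_{\bO}D_\Omega e_{\pm k}\,dw=2\pi i\,J_0(2|k|).
\]
Substituting in \eqref{main1} proves Corollary \ref{disk}. For $\sigma=1$,
the large argument expansions of $J_0$ and $J_1$ turn it into
\[
R=\frac2{\sqrt{\pi|k|^3}}\left(\sin\Big(2|k|-\frac\pi4\Big)
-\frac5{16|k|}\cos\Big(2|k|-\frac\pi4\Big)\right)+\cO(|k|^{-3}),
\]
in agreement with \cite[Section 4.4]{KSS3}.

\section{Conclusion}\label{sC}

The expansion of the reflection coefficient follows from the integration by
parts \eqref{ibp} and the standard mapping properties of the solid and the
boundary Cauchy integral. Convexity is needed only to move the resulting
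integrals from $\bO$ to the steepest descent contours.

The argument does not give the pointwise asymptotics of the first iterate
found in \cite{KSS1,KSS2}, which have their own uses. Nor does it settle the
question, raised in \cite{KSS3}, of the optimal remainder for strictly
convex domains. That would require a finer study of the product term in
Proposition \ref{product} and of the next term of the Neumann series.

\end{document}
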